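\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{Aleksandrov--Fenchel inequalities and Minkowski's problem\\ for coconvex sets and local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\D}{{\rm d}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\Xd}{X^{\rm div}}
\newcommand{\oh}{\overline h}
\newcommand{\oV}{\overline V}
\newcommand{\oS}{\overline S}
\newcommand{\ord}{{\rm ord}}
\newcommand{\len}{{\rm len}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\maketitle

\begin{abstract}
The mixed volumes of coconvex sets in a convex cone satisfy Aleksandrov--Fenchel inequalities with reversed sign. For arbitrary coconvex sets of finite volume, we prove these inequalities with a sharp remainder term and determine the cases of equality. We then find a complete system of inequalities for the numbers $\oV(A_i,A_j,T_1,\dots,T_{n-2})$: for every cone and every choice of $T_1,\dots,T_{n-2}$, the matrices that occur are, up to closure, precisely the completely positive matrices. The proofs carry over to mixed multiplicities of ideals in a complete local domain with infinite residue field, of any characteristic. For such a ring we also solve the Minkowski problem, that is, the local non-Archimedean Monge--Amp\`ere equation. A Radon measure on the space of valuations is the area measure of a support function of finite multiplicity if and only if it has finite energy, and the solution is unique.
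\end{abstract}

\section{Introduction}\label{sec1}

Throughout, $n\ge2$, and $C\subset\R^n$ is a closed convex cone which has nonempty interior and contains no line. Following Schneider \cite{Sch18}, we call $A\subset C$ a {\em $C$-coconvex set} if $A^\bullet:=C\setminus A$ is closed and convex and $A$ has positive, finite volume. Such sets are added by the rule $(A_0\oplus A_1)^\bullet=A_0^\bullet+A_1^\bullet$. The support function of $A$ is the positive function $\oh_A:=-h(A^\bullet,\cdot)$ on $\Omega_C$, the set of unit vectors in the interior of the polar cone. The mixed volume $\oV$ and the mixed area measure $\oS$ of $C$-coconvex sets were introduced in \cite{Sch18}.

Let $2\le k\le n$, let $A_0,A_1$ be $C$-coconvex sets, and let $\T$ be an $(n-k)$-tuple of $C$-coconvex sets. Writing $A[i]$ for $i$ copies of $A$, we put
$$ V_i:=\oV(A_0[k-i],A_1[i],\T),\qquad i=0,\dots,k. $$

\begin{theorem}\label{T1}
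For every $C$-coconvex set $D$,
\begin{equation}\label{1.1}
V_0-V_1-V_{k-1}+V_k\ge\frac1n\int_{\Omega_C}\frac{|\oh_{A_0}-\oh_{A_1}|^k}{\oh_D^{\,k-1}}\,\D\oS(D[k-1],\T).
\end{equation}
The factor $1/n$ cannot be increased.
\end{theorem}

For $k=2$ we may dilate $A_1$ in (\ref{1.1}), and obtain the reversed Aleksandrov--Fenchel inequality $V_1^2\le V_0V_2$ with a remainder. The remainder detects all cases of equality. Let $B^n$ be the unit ball, and let $\Sigma(\T)\subset\Omega_C$ be the support of the mixed area measure of $k-1$ copies of $B^n$ and the sets $T^\bullet$, $T\in\T$ (see Section \ref{sec2}).

\begin{theorem}\label{T2}
Let $0<i<k$, $0<\lambda<1$ and $A_\lambda=(1-\lambda)A_0\oplus\lambda A_1$. In each of the inequalities
\begin{equation}\label{1.2}
V_i^k\le V_0^{k-i}V_k^i,\qquad \oV(A_\lambda[k],\T)^{1/k}\le(1-\lambda)V_0^{1/k}+\lambda V_k^{1/k},
\end{equation}
equality holds if and only if $\oh_{A_0}=\alpha\oh_{A_1}$ on $\Sigma(\T)$ for some $\alpha>0$.

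If $\oS(A_0[k-1],\T)=\oS(A_1[k-1],\T)$, then $\oh_{A_0}=\oh_{A_1}$ on $\Sigma(\T)$.
\end{theorem}

For bounded sets, the inequalities (\ref{1.2}) are due to Khovanski\u{\i} and Timorin \cite{KT14}, who derived them from the classical Aleksandrov--Fenchel inequality. For $k=n$ we have $\Sigma(\T)=\Omega_C$, and Theorem \ref{T2} gives back Theorems 1 and 2 of \cite{Sch18}. For convex bodies, the equality problem was solved by Shenfeld and van Handel when the reference bodies are all equal \cite{SvH22} or are polytopes \cite{SvH23}, and the recent preprint \cite{AF26} treats arbitrary bodies. If $k=2$ and all coconvex sets are bounded, truncation turns our equality question into one about convex bodies, to which these results apply. That route is not available for unbounded sets, and it does not give (\ref{1.1}). The geometric description of supports such as $\Sigma(\T)$ is a separate question, which we do not treat; see \cite[Sect. 7.6]{Sch14} and \cite{vHW25}.

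Our proof uses neither the classical inequality nor approximation. It rests on a weighted form of the comparison principle, an idea that we take from pluripotential theory \cite{BT76}. A comparison principle was applied to coconvex sets, for a uniqueness theorem, by Semenov and Zhao \cite{SZ24}.

One may ask next whether mixed volumes obey further inequalities. For convex bodies, the search for a complete system goes back to Heine \cite{Hei38} and Shephard \cite{She60}, and it is difficult already in the plane \cite{AS23}. For coconvex sets with fixed reference sets, there is a complete answer. A matrix is {\em completely positive} if it is of the form $FF^\top$, where the rectangular matrix $F$ has nonnegative entries. The completely positive $m\times m$ matrices form a closed convex cone \cite{BS03}.

\begin{theorem}\label{T3}
Fix an $(n-2)$-tuple $\T$ of $C$-coconvex sets. For all $C$-coconvex sets $A_1,\dots,A_m$, the matrix
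$$ \big(\oV(A_i,A_j,\T)\big)_{i,j=1}^m $$
is completely positive. Conversely, every matrix $FF^\top$, where $F$ has $m$ rows and only positive entries, arises in this way.
\end{theorem}

Thus the closure of the set of these matrices is the completely positive cone, whatever $C$ and $\T$ are. For $n=2$, this describes all mixed areas of any number of coconvex sets. It was known from \cite{KT14} that the matrices are positive semidefinite and have nonnegative entries. For $m\le4$, these two properties imply complete positivity \cite{BS03}. For $m\ge5$ there are new inequalities. For example, the Motzkin--Straus inequality \cite{MS65} for the pentagon shows that, with $A=A_1\oplus\dots\oplus A_5$ and $A_6=A_1$,
$$ 4\sum_{i=1}^5\oV(A_i,A_{i+1},\T)\le\oV(A,A,\T). $$
This is violated by the positive semidefinite circulant matrix with first row $(1,\beta,0,0,\beta)$, where $\beta=(\sqrt5-1)/2$. For $n\ge 3$ we make no claim about inequalities in which the reference sets vary.

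Khovanski\u{\i} and Timorin came to coconvex sets from singularity theory. The region below the Newton polyhedron of a monomial ideal of finite colength is coconvex, and the mixed multiplicities of such ideals are $n!$ times the mixed volumes; see \cite{KK14}. In the second half of this paper we drop the monomial structure.

Let $(R,\fm)$ be a complete Noetherian local domain of dimension $n$ with infinite residue field. All ideals are $\fm$-primary, unless they are written as principal ideals. The role of $\Omega_C$ is taken by the compact space $X$ of semivaluations $v$ of $R$ with $v(\fm)=1$, and by its subset $\Xd$ of divisorial valuations. An ideal $I$ has the support function $h_I(v):=v(I)$. Ideals $I_2,\dots,I_n$ have a mixed area measure $S(I_2,\dots,I_n)$, which goes back to Rees \cite{Ree61}. It is a finite sum of point masses on $\Xd$, and the mixed multiplicity is given by
\begin{equation}\label{1.3}
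e(I_1,\dots,I_n)=\int h_{I_1}\,\D S(I_2,\dots,I_n).
\end{equation}

\begin{theorem}\label{T4}
Let $\T$ be an $(n-k)$-tuple of ideals, and let $e_i:=e(I_0[k-i],I_1[i],\T)$ for two ideals $I_0,I_1$. Then, for every ideal $J$,
$$ e_0-e_1-e_{k-1}+e_k\ge\int\frac{|h_{I_0}-h_{I_1}|^k}{h_J^{k-1}}\,\D S(J[k-1],\T). $$
If $k=2$, then for all ideals $I_1,\dots,I_m$ the matrix $(e(I_i,I_j,\T))_{i,j=1}^m$ is completely positive, and the positive multiples of these matrices are dense in the completely positive cone.
\end{theorem}

This sharpens the inequalities of Teissier, Rees and Sharp \cite{RS78}. For the equality case of their Minkowski inequality, also for filtrations, see \cite{BLQ24}.

The existence theorems of \cite{Sch18} raise the question which measures on $X$ are area measures. As for cones, limits must be admitted. Let $\cP$ be the set of functions $a=h_I/q$, where $I$ is an ideal and $q\in\N$, and put $e(a):=e(I)/q^n$ and $S(a):=S(I[n-1])/q^{n-1}$. For a function $h:\Xd\to\R$, we define
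$$ e(h):=\liminf_{\cP\ni a\to h}e(a), $$
with respect to the topology of pointwise convergence, and $e(h):=\infty$ if $h$ is not in the closure of $\cP$. The set
$$ \cN:=\{h: e(h)<\infty\} $$
of {\em support functions of finite multiplicity} is the counterpart of the family of coconvex sets of finite volume. A Radon measure $\mu$ on $X$ has {\em finite energy} if there is a constant $\Lambda$ with
\begin{equation}\label{1.4}
\int v(I)\,\mu(\D v)\le \Lambda\,e(I)^{1/n}\quad\mbox{for all ideals }I.
\end{equation}

\begin{theorem}\label{T5}
Let $h\in\cN$. If $a\in\cP$ tends to $h$ in such a way that $e(a)\to e(h)$, then $S(a)$ converges weakly to a Radon measure $S(h)$, which depends only on $h$. The map $h\mapsto S(h)$ is a bijection from $\cN$ onto the set of Radon measures of finite energy on $X$.
\end{theorem}

Condition (\ref{1.4}) is automatic if $\mu$ is concentrated on a set $\{v:v\le tw\}$ with $w\in\Xd$ and $t>0$. This corresponds to the compactness assumption in Theorem 3 of \cite{Sch18}. We do not claim that a general solution comes from a graded family of ideals. For discrete measures it does, and we obtain a counterpart to Minkowski's theorem on polytopes with given facet normals and facet areas.

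\begin{theorem}\label{T6}
Let $v_1,\dots,v_r\in\Xd$ and $\mu_1,\dots,\mu_r>0$. There are numbers $t_1,\dots,t_r>0$ such that the ideals
$\fa_q:=\{x\in R: v_i(x)\ge qt_i\mbox{ for all }i\}$ satisfy
$$ \lim_{q\to\infty}\frac{e(J,\fa_q[n-1])}{q^{n-1}}=\sum_{i=1}^r\mu_i\,v_i(J)\quad\mbox{for every ideal }J. $$
\end{theorem}

For $R={\mathbb C}[[x,y]]$, the correspondence between measures and potentials is part of the theory of the valuative tree \cite{FJ04}. For smooth complex germs of any dimension, the local Monge--Amp\`ere operator was constructed by Boucksom, Favre and Jonsson \cite{BFJ08}. We know of no earlier solution of the local equation for general rings of dimension $n\ge3$. The equation on projective varieties was solved in \cite{BFJ15,BJ22}, under a continuity property of envelopes which is proved there for smooth varieties in characteristic zero. Theorem \ref{T6} has a projective relative in \cite{LX19}. We use neither envelopes nor resolution of singularities. The variational scheme is that of \cite{BBGZ13}, and the passage to a completion is modelled on \cite{BJ23}.

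Section \ref{sec2} isolates the four properties on which the first three theorems depend, and Sections \ref{sec3} to \ref{sec5} prove these theorems. In Section \ref{sec6}, the same properties are verified for ideals, which gives Theorem \ref{T4}. Sections \ref{sec7} and \ref{sec8} prepare the proofs of Theorems \ref{T5} and \ref{T6}, which occupy the last two sections.

\section{Notation and Preliminaries}\label{sec2}

For a real function $f$ we write $f_\pm:=\max(\pm f,0)$. We consider a measurable space $\Omega$ and a nonempty set $\cP$ of measurable functions $\Omega\to(0,\infty)$ with the following properties. In (P3) and (P4), $\T$ is any $(n-2)$-tuple from $\cP$.
\begin{itemize}
\item[(P1)] $\cP$ is closed under sums, minima, and multiplication by positive rational numbers. To $a_2,\dots,a_n\in\cP$ there is assigned a measure $S(a_2,\dots,a_n)$ on $\Omega$, which is symmetric in its arguments and additive in each of them.
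\item[(P2)] The number $e(a_1,\dots,a_n):=\int a_1\,\D S(a_2,\dots,a_n)$ is finite and symmetric in all its arguments, and $e(a[n])>0$ for $a\in\cP$.
\item[(P3)] $S(\min(a,b),\T)=S(a,\T)$ on the set $\{a<b\}$.
\item[(P4)] There is a function $\psi:\Omega\to(0,\infty)$ such that, for each $g\in\cP$, we have $\min(\psi,g)\in\cP$, and $S(\min(\psi,g),\T)$ vanishes on $\{\psi<g\}$.
\end{itemize}
By (P2), $e$ is increasing in each argument. Comparison with $\min(a_1,\dots,a_n)$ shows that it is always positive. We extend $e$ by additivity to differences of functions from $\cP$, and we put $S=0$ if one of the arguments is $0$.

We verify these properties for $\Omega=\Omega_C$ and the support functions of $C$-coconvex sets. If the support functions of two tuples of convex bodies agree on an open subset of the sphere, then their mixed area measures agree there. Indeed, the support sets of all Minkowski combinations with these normal vectors agree, and one can polarize. On an open, relatively compact subset $\omega$ of $\Omega_C$, the support function of $A^\bullet$ agrees with that of its intersection with a sufficiently large ball. The measure $\oS$ is, on $\omega$, the mixed area measure of such truncations. In the same way we may admit convex bodies among the arguments, and this defines $\Sigma(\T)$.

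It is proved in \cite[Sects. 5, 6]{Sch18} that the mixed volume of $C$-coconvex sets is finite and symmetric, that $\oV(A[n])$ is the volume of $A$, and that
$$ \oV(A_1,\dots,A_n)=\frac1n\int_{\Omega_C}\oh_{A_1}\,\D\oS(A_2,\dots,A_n). $$
Thus (P2) holds with $S=\oS$ and $e=n\oV$.

Let $A$ be $C$-coconvex, and let $K$ be either a convex body in ${\rm int}\,C$ or the complement in $C$ of a $C$-coconvex set. The closed convex hull of $A^\bullet\cup K$ lies between $A^\bullet$ and $C$. Its support function is negative on $\Omega_C$, so it does not contain the origin. Hence
\begin{equation}\label{2.1}
\min(\oh_A,-h(K,\cdot))\in\cP.
\end{equation}
This gives (P1), and here all positive real multiples are allowed. Property (P3) holds because $\{a<b\}$ is open. For (P4) we take $\psi=-\langle z,\cdot\rangle$ with $z\in{\rm int}\,C$, since a mixed area measure vanishes if one of the bodies is a point.

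\section{Proof of Theorem \ref{T1}}\label{sec3}

The three lemmas of this section use only (P1)--(P3). In the first two, an $(n-2)$-tuple $\T$ is fixed, and $S_a:=S(a,\T)$.

\begin{lemma}\label{L1}
Let $a,b\in\cP\cup\{0\}$, $f=a-b$, $g\in\cP$ and $p\ge1$. Then
\begin{equation}\label{3.1}
\int\frac{f_+^{p+1}}{g^p}\,\D S_g+\int\frac{f_+^p}{g^{p-1}}\,\D S_b\le\int\frac{f_+^p}{g^{p-1}}\,\D S_a,
\end{equation}
where the value $\infty$ is allowed.
\end{lemma}

\begin{proof}
We may assume that $a\ne0$. For $s>0$, put $U_s:=\{f>sg\}$ and $Z_s:=\{f=sg\}$. First let $s$ be rational, and let $c:=\min(a,b+sg)\in\cP$. Since $a-c=(f-sg)_+$, the symmetry in (P2) gives
$$ \int_{U_s}(f-sg)\,\D S_g=\int g\,\D S_a-\int g\,\D S_c. $$
By (P3), $S_c=S_a$ on $\{f<sg\}$, and $S_c=S_b+sS_g$ on $U_s$. On $Z_s$ we use only $S_c\ge0$. All integrals are finite, the terms $s\int_{U_s}g\,\D S_g$ cancel, and we get
$$ \int_{U_s}f\,\D S_g+\int_{U_s}g\,\D S_b\le\int_{U_s}g\,\D S_a+\int_{Z_s}g\,\D S_a. $$
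Now let $s>0$ be real, and apply this to a strictly decreasing sequence of rational numbers $s_j\to s$. Then $U_{s_j}\uparrow U_s$. The sets $Z_{s_j}$ are pairwise disjoint, so the last term tends to zero. Hence
$$ \int_{U_s}f\,\D S_g+\int_{U_s}g\,\D S_b\le\int_{U_s}g\,\D S_a. $$
We multiply by $ps^{p-1}$ and integrate over $s\in(0,\infty)$. All integrands are nonnegative, and Tonelli's theorem gives (\ref{3.1}).
\end{proof}

The following is an inequality of Hardy type.

\begin{lemma}\label{L2}
If $f$ is a difference of functions from $\cP$ and $g\in\cP$, then
$$ \int\frac{f^2}{g}\,\D S_g\le e(f,f,\T). $$
In particular, the form $e(\cdot,\cdot,\T)$ is positive semidefinite.
\end{lemma}

\begin{proof}
Let $f=a-b$. For $p=1$, the right side of (\ref{3.1}) is finite. Hence
$$ \int\frac{f_+^2}{g}\,\D S_g\le\int f_+\,\D S_a-\int f_+\,\D S_b. $$
Interchange $a$ and $b$, and add the two inequalities.
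\end{proof}

\begin{lemma}\label{L3}
Let $2\le k\le n$, let $\T$ be an $(n-k)$-tuple from $\cP$, and let $a,b\in\cP\cup\{0\}$. Put $e_i:=e(a[k-i],b[i],\T)$ and
$$ \delta:=e_0-e_1-e_{k-1}+e_k,\qquad\gamma_i:=\Big(1-\frac ik\Big)e_0+\frac ik\,e_k-e_i. $$
Then, for $g\in\cP$ and $0<i<k$,
\begin{equation}\label{3.2}
\int\frac{|a-b|^k}{g^{k-1}}\,\D S(g[k-1],\T)\le\delta\le k\gamma_i.
\end{equation}
\end{lemma}

\begin{proof}
Let $f=a-b$. We have
\begin{equation}\label{3.3}
\delta=\sum_{j=0}^{k-2}(e_j-2e_{j+1}+e_{j+2})=\sum_{j=0}^{k-2}e(f,f,a[k-2-j],b[j],\T),
\end{equation}
and each summand is nonnegative by Lemma \ref{L2}. For $k=2$, the first inequality in (\ref{3.2}) is Lemma \ref{L2}. Let $k\ge3$. We apply Lemma \ref{L1} for $p=k-1,\dots,2$, with the tuple $(g[p-1],a[k-1-p],\T)$, and drop the middle term each time. Together with Lemma \ref{L2}, this gives
$$ \int\frac{f_+^k}{g^{k-1}}\,\D S(g[k-1],\T)\le\int\frac{f_+^2}{g}\,\D S(g,a[k-2],\T)\le e(f,f,a[k-2],\T). $$
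In the same way, the integral with $f_-$ is at most $e(f,f,b[k-2],\T)$. The two bounds are the first and the last summand of (\ref{3.3}), and the first inequality follows.

The sequence $(\gamma_i)$ is concave, with $\gamma_0=\gamma_k=0$ and $\gamma_1+\gamma_{k-1}=\delta$. Therefore $\gamma_i\ge\frac{k-i}{k-1}\gamma_1$ and $\gamma_i\ge\frac i{k-1}\gamma_{k-1}$, and all these numbers are nonnegative. Hence $\delta\le\frac{k(k-1)}{i(k-i)}\gamma_i\le k\gamma_i$.
\end{proof}

Inequality (\ref{1.1}) is the first inequality of (\ref{3.2}). If $D=A_0$ and $A_1=\varepsilon A_0$, the quotient of its two sides tends to $1$ as $\varepsilon\to0$. This proves Theorem \ref{T1}.

\section{Proof of Theorem \ref{T2}}\label{sec4}

After dilating $A_0$ and $A_1$, we may assume that $V_0=V_k=1$. Then Lemma \ref{L3} gives the stability estimate
\begin{equation}\label{4.1}
V_i\le1-\frac1{kn}\int_{\Omega_C}\frac{|\oh_{A_0}-\oh_{A_1}|^k}{\oh_D^{\,k-1}}\,\D\oS(D[k-1],\T)
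\end{equation}
for every $D$, and with it the first inequality of (\ref{1.2}).

Suppose that $V_i=1$. Then the integral vanishes for every $D$. Let $u\in\Sigma(\T)$. We choose $z$ with $z+B^n\subset{\rm int}\,C$, and $t>0$ with $t\oh_{A_0}(u)>-h(z+B^n,u)$. By (\ref{2.1}), there is a $C$-coconvex set $D$ with
$$ \oh_D=\min(t\oh_{A_0},-h(z+B^n,\cdot)). $$
Near $u$, the support function of $D^\bullet$ is that of $z+B^n$. Thus $\oS(D[k-1],\T)$ coincides near $u$ with the measure that defines $\Sigma(\T)$, and it charges every neighborhood of $u$. By continuity, $\oh_{A_0}(u)=\oh_{A_1}(u)$.

Conversely, suppose that $\oh_{A_0}=\alpha\oh_{A_1}$ on $\Sigma(\T)$; here no normalization is needed. By \cite[Lemma 7.6.15]{Sch14}, the support of a mixed area measure of convex bodies can only increase if one of the bodies is replaced by $B^n$. We apply this $k-1$ times to truncations. It follows that each measure $\oS(A_0[k-1-j],A_1[j],\T)$ is concentrated on $\Sigma(\T)$. Integration of $\oh_{A_0}-\alpha\oh_{A_1}$ gives $V_j=\alpha V_{j+1}$ for $j=0,\dots,k-1$, and hence $V_i^k=V_0^{k-i}V_k^i$.

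The second inequality of (\ref{1.2}) and its equality condition now follow from
$$ \oV(A_\lambda[k],\T)=\sum_{i=0}^k\binom ki(1-\lambda)^{k-i}\lambda^iV_i. $$
Finally, if $\oS(A_0[k-1],\T)=\oS(A_1[k-1],\T)$, then $V_0=V_{k-1}$ and $V_1=V_k$. The left side of (\ref{1.1}) vanishes, and we conclude as above. This proves Theorem \ref{T2}.

\section{Proof of Theorem \ref{T3}}\label{sec5}

We return to the setting (P1)--(P4). We fix an $(n-2)$-tuple $\T$ and write $Q(f,f'):=e(f,f',\T)$ and $S_a:=S(a,\T)$. The next lemma is an infinite-dimensional version of the known fact that the inverse of a positive definite matrix with nonpositive off-diagonal entries is completely positive; see \cite{BS03}.

\begin{lemma}\label{L4}
For $a_1,\dots,a_m\in\cP$, the matrix $(Q(a_i,a_j))$ is completely positive.
\end{lemma}

\begin{proof}
Let ${\mathcal D}$ be the rational vector space of differences of functions from $\cP$. If $f=a-b$ and $c=\min(a,b)$, then $f_+=a-c$ and $f_-=b-c$ belong to ${\mathcal D}$. By (P3), $S_c=S_b$ on $\{f>0\}$, and hence $Q(f_+,f_-)=0$. Thus
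\begin{equation}\label{5.1}
|f|\in{\mathcal D},\qquad Q(|f|,|f|)=Q(f,f).
\end{equation}

Put $g:=a_1+\dots+a_m$ and $\nu:=g^{-1}S_g$, and let $\langle\cdot,\cdot\rangle_\nu$ be the scalar product of $L^2(\nu)$. Let $H$ be the real Hilbert space obtained from $({\mathcal D},Q)$ by factoring out null vectors and completing. By Lemma \ref{L2}, the identity on ${\mathcal D}$ induces a bounded linear map $\Pi:H\to L^2(\nu)$.

Since $S_{a_i}\le S_g$, we have $S_{a_i}=\xi_i\nu$ with $0\le\xi_i\le g$, and $g\in L^2(\nu)$. The identity $Q(f,a_i)=\langle\Pi f,\xi_i\rangle_\nu$ shows that $a_i=\Pi^*\xi_i$ in $H$. Let $G:=\Pi\Pi^*$ and $G_s:=G(1+sG)^{-1}$ for $s>0$. Since $\int_0^\infty t^2(1+st)^{-2}\,\D s=t$ for $t\ge0$, the spectral theorem gives
\begin{equation}\label{5.2}
Q(a_i,a_j)=\langle G\xi_i,\xi_j\rangle_\nu=\int_0^\infty\int_\Omega(G_s\xi_i)(G_s\xi_j)\,\D\nu\,\D s.
\end{equation}

We claim that $G_s\xi\ge0$ whenever $\xi\in L^2(\nu)$ is nonnegative. The functional
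$$ \Psi(f):=Q(f,f)+s\langle\Pi f,\Pi f\rangle_\nu-2\langle\Pi f,\xi\rangle_\nu $$
attains its minimum on $H$ at $f^*=(1+s\Pi^*\Pi)^{-1}\Pi^*\xi$. We have $\Pi f^*=G_s\xi$ and
$$ \Psi(f)-\Psi(f^*)\ge Q(f-f^*,f-f^*). $$
Choose $f_j\in{\mathcal D}$ with $f_j\to f^*$ in $H$. By (\ref{5.1}), $\Psi(|f_j|)\le\Psi(f_j)$. Therefore also $|f_j|\to f^*$ in $H$, and hence $\Pi f^*\ge0$.

Thus (\ref{5.2}) represents our matrix as an integral of matrices $yy^\top$, where the vectors $y$ have nonnegative entries. Since the completely positive matrices form a closed convex cone, the assertion follows.
\end{proof}

\begin{lemma}\label{L5}
For each $r\in\N$ there are $p_1,\dots,p_r\in\cP$ such that the matrix $(Q(p_i,p_j))$ is as close to the identity matrix as we please.
\end{lemma}

\begin{proof}
Fix $g\in\cP$, and put $g_j:=\min(\psi,jg)$ for $j\in\N$. By dominated convergence, the positive numbers
$$ \varepsilon_j:=\frac1j\,Q(g_j,g)=\int\min(\psi/j,g)\,\D S_g $$
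tend to zero. By (P4), $S_{g_j}$ is concentrated on $\{jg\le\psi\}$, and on this set $g_i=ig$ for all $i\le j$. Hence $Q(g_i,g_j)=ij\varepsilon_j$ for $i\le j$, and
$$ \frac{Q(g_i,g_j)}{\sqrt{Q(g_i,g_i)\,Q(g_j,g_j)}}=\sqrt{\frac{\varepsilon_j}{\varepsilon_i}}. $$
It remains to choose $r$ indices that increase sufficiently fast, and to multiply the corresponding functions by suitable rational numbers.
\end{proof}

Lemma \ref{L4} gives the first assertion of Theorem \ref{T3}. Now let $F$ be an $m\times r$ matrix with positive entries. By Lemma \ref{L5}, we can choose $p_1,\dots,p_r$ such that $P:=(Q(p_i,p_j))$ is positive definite and $W:=FP^{-1/2}$ still has positive entries. The functions $a_i:=\sum_lW_{il}\,p_l$ are support functions of $C$-coconvex sets, and
$$ (Q(a_i,a_j))=WPW^\top=FF^\top. $$
A dilatation by $\sqrt n$ removes the factor in $e=n\oV$. This proves Theorem \ref{T3}.

\section{Mixed area measures of ideals}\label{sec6}

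From now on, $(R,\fm)$ is the ring of Section \ref{sec1}, and $\cP$ is the set of functions $h_I/q$. A semivaluation is a map $v:R\to[0,\infty]$ with $v(1)=0$, $v(0)=\infty$, $v(xy)=v(x)+v(y)$ and $v(x+y)\ge\min(v(x),v(y))$. We put $v(I):=\min_{x\in I}v(x)$; the minimum is attained on any set of generators. The space $X$ is closed in $[0,\infty]^R$, hence compact. Each $h_I$ is continuous and finite on $X$, and
$$ h_{IJ}=h_I+h_J,\qquad h_{I+J}=\min(h_I,h_J),\qquad h_\fm=1. $$
The functions $h_{xR+\fm^j}(v)=\min(v(x),j)$, with $x\in\fm$, separate the points of $X$. By the lattice version of the Stone--Weierstrass theorem, the differences of functions from $\cP$ are dense in the space of continuous functions on $X$.

We use the following known results. The integral closure of $I$ is denoted by $\overline I$, and $\len$ denotes length.

\vspace{2mm}
\noindent(R1) (Rees; see \cite[Chaps. 9, 10]{HS06}.) Each ideal $I$ has finitely many Rees valuations, which we normalize to lie in $X$. For all $q$, the ideal $\overline{I^q}$ consists of the $x\in R$ with $v(x)\ge qv(I)$ for these valuations $v$. There is a number $q_0$ with $\overline{I^q}\subset I^{q-q_0}$ for $q>q_0$. The set $\Xd$ is the set of all Rees valuations of all ideals.

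An equation of integral dependence shows that $h_{\overline I}=h_I$ on $X$. Hence an inequality between two functions from $\cP$ holds on $X$ as soon as it holds on $\Xd$.

\vspace{2mm}
\noindent(R2) (\cite{Ree61}, \cite{Ram73}; see also \cite{Cut19}.) Let $Y$ be the normalized blow-up of an ideal, chosen so that the sheaves $L_i:=I_i{\mathcal O}_Y$ are invertible. They are globally generated. Let $E$ run through the prime divisors of $Y$ over $\fm$, put $v_E:=\ord_E/\ord_E(\fm)\in\Xd$, and define
$$ S(I_2,\dots,I_n):=\sum_E\ord_E(\fm)\,(L_2\cdots L_n\cdot E)\,\delta_{v_E}, $$
with intersection numbers over $R/\fm$ and Dirac measures $\delta_{v_E}$. This measure does not depend on $Y$, and (\ref{1.3}) holds. The atoms of $S(I[n-1])$ are precisely the Rees valuations of $I$. For $0\ne x\in\fm$, the multiplicity of $I$ on $R/xR$ is
\begin{equation}\label{6.1}
e(I;R/xR)=\int v(x)\,\D S(I[n-1]).
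\end{equation}

\noindent(R3) (Izumi's theorem \cite{Ree89}.) For $v,w\in\Xd$ there is a number $t$ with $v\le tw$ on $R$.

\vspace{2mm}
\noindent(R4) (Cutkosky \cite{Cut14}.) If ideals $\fa_q$, $q\in\N$, satisfy $\fa_p\fa_q\subset\fa_{p+q}$, then the limits of $n!\,\len(R/\fa_q)/q^n$ and of $e(\fa_q)/q^n$ for $q\to\infty$ exist and are equal.

\begin{lemma}\label{L6}
Properties {\rm (P1)--(P4)} hold for $\Omega=\Xd$ and $\cP$.
\end{lemma}

\begin{proof}
Since $Y$ is normal, $h_I$ determines $I{\mathcal O}_Y$. Hence $S$ depends only on the support functions, and it extends to their rational multiples. Now (P1) and (P2) follow from (R2) and the symmetry of mixed multiplicities.

For (P3), we may assume that $a=h_I$ and $b=h_J$. Choose $Y$ so that $I$, $J$, $I+J$ and the ideals belonging to $\T$ become invertible. Then
$$ I{\mathcal O}_Y=(I+J){\mathcal O}_Y(-Z_I),\qquad J{\mathcal O}_Y=(I+J){\mathcal O}_Y(-Z_J) $$
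with effective Cartier divisors $Z_I,Z_J$. Their ideal sheaves have sum ${\mathcal O}_Y$, so the two divisors are disjoint. If $\ord_E(I)<\ord_E(J)$, then $E\subset Z_J$, and hence $E$ does not meet $Z_I$. Thus $I{\mathcal O}_Y$ and $(I+J){\mathcal O}_Y$ coincide near $E$, and they give the same intersection numbers on $E$. This is (P3).

For (P4), choose $0\ne x\in\fm$ and put $\psi(v):=v(x)$. Then $\min(\psi,h_J/q)=h_{x^qR+J}/q$. The argument just given applies with $x^qR$ in place of $I$. Since the line bundle $x^q{\mathcal O}_Y$ is trivial, the intersection numbers in question are zero.
\end{proof}

Theorem \ref{T4} now follows from Lemmas \ref{L3}, \ref{L4} and \ref{L5}. For the density statement, we approximate the entries of the matrix $W$ at the end of Section \ref{sec5} by rational numbers and clear denominators.

\section{Support functions of finite multiplicity}\label{sec7}

We apply Lemma \ref{L3} with $k=n$. The number $\delta$ is then
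$$ \delta(a,b)=\int(a-b)\,\D(S(a)-S(b)). $$
Each $v\in\Xd$ is an atom of some measure $S(g)$. Hence there is a constant $\Lambda_v$ such that
\begin{equation}\label{7.1}
|a(v)-b(v)|^n\le\Lambda_v\,\delta(a,b)\quad\mbox{for }a,b\in\cP\cup\{0\}.
\end{equation}
With $b=0$, this gives $v(I)^n\le\Lambda_ve(I)$. Thus all finite sums of point masses on $\Xd$ have finite energy, and so do the measures mentioned after Theorem \ref{T5}.

The inequalities $\gamma_i\ge\delta(a,b)/n\ge0$ show that $e$ is convex on $\cP$ and that
\begin{align}
e(b)&\ge n\int b\,\D S(a)-(n-1)\,e(a),\label{7.2}\\
\frac{e(a)+e(b)}2-e\Big(\frac{a+b}2\Big)&=2^{-n}\sum_{i=1}^{n-1}\binom ni\gamma_i\ge\frac{\delta(a,b)}{2n}.\label{7.3}
\end{align}
For $M>0$, let $\cP_M:=\{a\in\cP:e(a)\le M\}$. By monotonicity and convexity,
\begin{equation}\label{7.4}
e(c_1,\dots,c_n)\le e(c_1+\dots+c_n)\le n^nM\quad\mbox{for }c_1,\dots,c_n\in\cP_M.
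\end{equation}
The proof of the next lemma follows an argument of B\l ocki \cite{Blo03}.

\begin{lemma}\label{L7}
There is a constant $\Lambda$, depending only on $n$ and $M$, such that
$$ |e(a)-e(b)|+\Big|\int c\,\D S(a)-\int c\,\D S(b)\Big|\le\Lambda\,\delta(a,b)^{2^{1-n}}\quad\mbox{for }a,b,c\in\cP_M. $$
\end{lemma}

\begin{proof}
Let $f=a-b$ and $M'=n^nM$. For $0\le p\le n-2$, let $\sigma_p$ be the supremum of $e(f,f,\T)$ over all $(n-2)$-tuples $\T$ from $\cP_M$ in which at most $p$ entries differ from both $a$ and $b$. By (\ref{3.3}), $\sigma_0\le\delta(a,b)$. For $c\in\cP_M$ and an $(n-3)$-tuple $\T'$, we have
$$ e(f,f,c,\T')=e(f,c,a,\T')-e(f,c,b,\T'). $$
By Lemma \ref{L2}, the Cauchy--Schwarz inequality applies to both terms on the right. With (\ref{7.4}), it gives $\sigma_{p+1}\le2(M'\sigma_p)^{1/2}$. One more application gives
$$ |e(f,c_2,\dots,c_n)|\le(M'\sigma_{n-2})^{1/2}\le\Lambda'\,\delta(a,b)^{2^{1-n}} $$
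for $c_2,\dots,c_n\in\cP_M$, where $\Lambda'$ depends only on $n$ and $M$. The assertion follows if we replace $a$ by $b$ in one argument after the other.
\end{proof}

Since $\Xd$ may be uncountable, we work with nets. A net $(a_\iota)$ is called {\em fundamental} if it lies in some $\cP_M$ and $\delta(a_\iota,a_\kappa)\to0$.

\begin{lemma}\label{L8}
{\rm (a)} A fundamental net $(a_\iota)$ converges pointwise on $\Xd$ to some $h\in\cN$, and $e(a_\iota)\to e(h)$. The measures $S(a_\iota)$ converge weakly to a Radon measure $\mu$ on $X$, and $\int c\,\D S(a_\iota)\to\int c\,\D\mu$ uniformly for $c$ in each set $\cP_M$.

{\rm (b)} Let $h\in\cN$. If the nets $(a_\iota)$ and $(b_\kappa)$ in $\cP$ converge to $h$, and both $e(a_\iota)$ and $e(b_\kappa)$ converge to $e(h)$, then $\delta(a_\iota,b_\kappa)\to0$.
\end{lemma}

\begin{proof}
(a) The pointwise limit $h$ exists by (\ref{7.1}). By Lemma \ref{L7}, the numbers $e(a_\iota)$ converge, say to $e^*$, and the numbers $\int c\,\D S(a_\iota)$ converge uniformly for $c\in\cP_M$. The choice $c=1$ shows that the total masses are bounded. Since differences of functions from $\cP$ are dense, the measures converge weakly.

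By definition, $e(h)\le e^*$. For the reverse inequality, recall that $S(a_\iota)$ is a finite sum of point masses on $\Xd$. Letting $b\to h$ in (\ref{7.2}), we therefore get
$$ e(h)\ge n\int h\,\D S(a_\iota)-(n-1)\,e(a_\iota). $$
Here $\int h\,\D S(a_\iota)=\lim_\kappa\int a_\kappa\,\D S(a_\iota)$. By Lemma \ref{L7} and $e(a_\kappa)=\int a_\kappa\,\D S(a_\kappa)$, this tends to $e^*$. Hence $e(h)\ge e^*$.

(b) The functions $(a_\iota+b_\kappa)/2$ converge to $h$, so the lower limit of their multiplicities is at least $e(h)$. Now apply (\ref{7.3}).
\end{proof}

For constant nets, part (a) shows that the two definitions of $e$ agree on $\cP$.

\section{A variational lemma}\label{sec8}

In the proof of Theorem \ref{T5}, a support function must be varied in both directions. Adding $b\in\cP$ is harmless, but $a-b$ need not belong to $\cP$. For cones, one passes to a Wulff shape \cite[Sect. 8]{Sch18}. Here we use ideal quotients. The result is a local form of Siu's inequality, which has a similar function in \cite{BDPP13}.

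\begin{lemma}\label{L9}
Let $a,b\in\cP$ and $b\le\theta a$, where $0<\theta<1$. Then
$$ \inf\{e(a'):a'\in\cP,\ a'\ge a-b\mbox{ on }X\}\le e(a)-n(1-\theta)^{n-1}\int b\,\D S(a). $$
\end{lemma}

\begin{proof}
By homogeneity, we may assume that $a=h_I$ and $b=h_J$. Let ${\mathcal R}$ be the set of Rees valuations of $I$. For $v\in{\mathcal R}$, the elements $x\in J$ with $v(x)>v(J)$ form a proper submodule of $J$ containing $\fm J$. Since $R/\fm$ is infinite, there is an $x\in J$ with $v(x)=v(J)$ for all $v\in{\mathcal R}$.

Fix $q\in\N$. For $0\le j\le q$, let
$$ \fb_j:=\overline{I^q}:x^j=\{y\in R: v(y)\ge qv(I)-jv(J)\mbox{ for all }v\in{\mathcal R}\}, $$
and put $\fa_q:=\fb_q$. The ideals $\fa_q$ satisfy $\fa_p\fa_q\subset\fa_{p+q}$ and $\fa_qJ^q\subset\overline{I^q}$. The second inclusion gives
\begin{equation}\label{8.1}
h_{\fa_q}/q\ge a-b\quad\mbox{on }X.
\end{equation}
Since $v(J)\le\theta v(I)$, it follows from (R1) that, for large $q$, all the ideals $\fb_j$ are contained in $I^{q'}$, where $q':=\lfloor(1-\theta)q\rfloor-q_0$. Multiplication by $x$ gives exact sequences
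$$ 0\to R/\fb_{j+1}\to R/\fb_j\to R/(\fb_j+xR)\to0,\qquad j=0,\dots,q-1. $$
Adding up the lengths, we obtain
$$ \len(R/\fa_q)\le\len(R/I^q)-q\,\len\big(R/(I^{q'}+xR)\big). $$
The ring $R/xR$ has dimension $n-1$. We multiply by $n!/q^n$, let $q\to\infty$, and use (R4):
$$ \lim_{q\to\infty}e(h_{\fa_q}/q)\le e(I)-n(1-\theta)^{n-1}e(I;R/xR). $$
By (\ref{6.1}) and the choice of $x$, we have $e(I;R/xR)=\int b\,\D S(a)$. In view of (\ref{8.1}), this proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{T5}}\label{sec9}

Let $h\in\cN$. By the definition of $e(h)$, there is a net $(a_\iota)$ in $\cP$ with $a_\iota\to h$ and $e(a_\iota)\to e(h)$. By Lemma \ref{L8}, every such net has a fundamental tail, so that $S(a_\iota)$ converges weakly. By Lemmas \ref{L8}(b) and \ref{L7}, the limit $S(h)$ does not depend on the net. From (\ref{7.2}) we get
$$ n\int b\,\D S(h)\le e(b)+(n-1)\,e(h)\quad\mbox{for }b\in\cP. $$
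Replacing $b$ by its rational multiples, we see that $S(h)$ has finite energy. The constant functions $1/q$ show that $0\in\cN$, $e(0)=0$ and $S(0)=0$.

To prove uniqueness, let $S(h)=S(h')=\mu$. Choose fundamental nets $(a_\iota)$ and $(b_\kappa)$ with limits $h$ and $h'$. They lie in a common set $\cP_M$. By the uniformity in Lemma \ref{L8}(a),
$$ \delta(a_\iota,b_\kappa)=\int(a_\iota-b_\kappa)\,\D(S(a_\iota)-\mu)-\int(a_\iota-b_\kappa)\,\D(S(b_\kappa)-\mu)\to0. $$
Now (\ref{7.1}) gives $h=h'$.

To prove existence, let $\mu\ne0$ have finite energy, and define
$$ \Phi(a):=\frac1n\,e(a)-\int a\,\D\mu,\qquad a\in\cP. $$
By (\ref{1.4}), $\Phi(a)\ge e(a)/n-\Lambda e(a)^{1/n}$. Hence $\Phi_0:=\inf\Phi$ is finite, and small constant functions show that $\Phi_0<0$. Let $(a_j)$ be any minimizing sequence. The numbers $e(a_j)$ are bounded, and (\ref{7.3}) gives
$$ \frac{\delta(a_i,a_j)}{2n^2}\le\frac{\Phi(a_i)+\Phi(a_j)}2-\Phi_0\to0. $$
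Thus $(a_j)$ is fundamental. Let $h\in\cN$ be its limit, and let $\mu':=S(h)$. We show that $\mu'=\mu$.

First we need a uniform lower bound for the functions $a_j$. If $h=0$, then $e(a_j)\to0$, and hence $\Phi(a_j)\to0$ by (\ref{1.4}), a contradiction. So $h(v_0)>0$ for some $v_0\in\Xd$. By (R3), there is a rational number $\rho>0$ such that $a_j(w)\ge\rho$ for all Rees valuations $w$ of $\fm$ and all large $j$. Write $a_j=h_I/q$, where $\rho q$ is an integer. Then $I\subset\overline{\fm^{\rho q}}$ by (R1), and therefore
\begin{equation}\label{9.1}
a_j\ge\rho\quad\mbox{on }X\mbox{, for all large }j.
\end{equation}

Now let $b\in\cP$, and let $\varepsilon>0$ be small and rational. By (\ref{7.4}), we have, uniformly in $j$,
$$ \Phi_0\le\Phi(a_j+\varepsilon b)=\Phi(a_j)+\varepsilon\Big(\int b\,\D S(a_j)-\int b\,\D\mu\Big)+O(\varepsilon^2). $$
Letting first $j\to\infty$ and then $\varepsilon\to0$, we get $\int b\,\D\mu'\ge\int b\,\D\mu$.

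For the other direction, put $\beta:=\rho^{-1}\max_Xb$. By (\ref{9.1}), $\varepsilon b\le\varepsilon\beta a_j$ for large $j$. If $\varepsilon\beta<1$, then Lemma \ref{L9}, applied to $a_j$ and $\varepsilon b$, yields
$$ \Phi_0\le\Phi(a_j)-\varepsilon(1-\varepsilon\beta)^{n-1}\int b\,\D S(a_j)+\varepsilon\int b\,\D\mu. $$
The same two limits give $\int b\,\D\mu'\le\int b\,\D\mu$. Since differences of functions from $\cP$ are dense, it follows that $\mu'=\mu$. This proves Theorem \ref{T5}.

\section{Proof of Theorem \ref{T6}}\label{sec10}

The measure $\mu:=\sum_i\mu_i\delta_{v_i}$ has finite energy, by (\ref{7.1}). Let $\Phi$, $(a_j)$ and $h$ be as in Section \ref{sec9}, and put $t_i:=h(v_i)$. These numbers are positive by (\ref{9.1}), and
$$ \Phi_0=\frac1n\,e(h)-\sum_{i=1}^r\mu_it_i. $$
Define $\fa_q$ as in the theorem, and let $b_q:=h_{\fa_q}/q$. Then $b_q(v_i)\ge t_i$. By (R4), the limit of $e(b_q)$ exists. Since $b_{pq}\le b_q$ for all $p,q$, it equals $\inf_qe(b_q)$.

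Let $\varepsilon>0$ be rational. For large $j$ we have $(1+\varepsilon)a_j(v_i)\ge t_i$ for all $i$. If we write $(1+\varepsilon)a_j=h_I/q$, this means that $I\subset\fa_q$, and hence $e(b_q)\le(1+\varepsilon)^ne(a_j)$. It follows that $\lim_qe(b_q)\le e(h)$, and so $\limsup_q\Phi(b_q)\le\Phi_0$.

Thus $(b_q)$ is itself a minimizing sequence. As shown in Section \ref{sec9}, it is fundamental, its limit is the unique solution $h$, and $S(b_q)\to\mu$ weakly. For every ideal $J$, formula (\ref{1.3}) now gives
$$ \frac{e(J,\fa_q[n-1])}{q^{n-1}}=\int h_J\,\D S(b_q)\to\sum_{i=1}^r\mu_i\,v_i(J). $$
This proves Theorem \ref{T6}.

\end{document}
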